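\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tOh}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mm}{\mathrm{MM}}
\newcommand{\subw}{\operatorname{subw}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\shape}{\operatorname{shape}}
\newcommand{\In}{\operatorname{In}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\mt}[1]{\langle #1\rangle}
\newcommand{\tup}[1]{\mathbf{#1}}

\title{Enumerating Projected Trees with Constant Delay}
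\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Bringmann, Fischer and Wang showed that the solutions of any projected tree pattern in an $n$-vertex graph can be enumerated with polylogarithmic delay after preprocessing time $\tOh(n^{17.42})$. They asked whether constant delay is possible.

We give a Las Vegas algorithm with delay $O(1)$ and preprocessing time $O(n^{9/2+\eps})$, for colored and for uncolored patterns. Its output is always correct, and with high probability the time bounds hold throughout the run. For a general conjunctive query with hypergraph $H$ we obtain delay $O(1)$ after preprocessing time $O(m^{(9/2+\eps)\subw(H)})$, whichever variables are projected.

The proof removes the logarithmic overhead from each layer of the earlier algorithm: rectangular matrix multiplication, its output-sensitive version, the search for the output size, and color coding.
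\end{abstract}

\section{Introduction}

Fix a pattern hypergraph $H$ on $k$ nodes and a set $I$ of its nodes. The input is a host $G$ with $n$ vertices and $m$ edges, and a \emph{solution} is the projection to $I$ of a copy of $H$ in $G$. In the \emph{colored} problem each node of $H$ has its own part of the host; this is the evaluation of a conjunctive query. In the \emph{uncolored} problem all injective copies count. For $(H,I)$-\emph{Listing} we measure the total time in terms of the number $t$ of solutions. For $(H,I)$-\emph{Enumeration} we measure the \emph{preprocessing time} before the first solution and the \emph{delay} between consecutive solutions.

The ideal guarantee for enumeration is constant delay. For colored trees it is available after linear preprocessing when $H[I]$ is connected~\cite{Yan81,BDG07}. For general $I$, the known way to get it is to precompute large parts of the answer, in time $n^{\Omega(k)}$. We show that an exponent independent of the pattern suffices.

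\subsection{Constant Delay for Projected Trees}

Our starting point is the main theorem of Bringmann, Fischer and Wang~\cite[Theorem~1]{BFW26}. For every tree $H$ and every $I$, it gives listing in time $\tOh(n^{17.42}+t)$, and enumeration with preprocessing time $\tOh(n^{17.42})$ and polylogarithmic delay. They leave open whether the delay can be made constant at a similar preprocessing time. We improve both quantities.

\begin{theorem}\label{thm:main}
Let $H$ be a tree, $I\subseteq V(H)$ and $\eps>0$. There are Las Vegas algorithms that, with high probability, solve Colored/Uncolored $(H,I)$-Listing in time $O(n^{9/2+\eps}+t)$ and Colored/Uncolored $(H,I)$-Enumeration with preprocessing time $O(n^{9/2+\eps})$ and delay $O(1)$.
\end{theorem}

The delay is not amortized: with high probability, every gap in the run is bounded by a constant.

\subsubsection{Comparison with Prior Work}

Hu~\cite{Hu24} obtained output-linear listing with a fixed exponent under the assumption that matrices can be multiplied in near-quadratic time. The unconditional exponent in~\cite{BFW26} is $3/0.17227$, where $0.17227$ is the constant in Coppersmith's rectangular algorithm~\cite{Cop82}. That algorithm has polylogarithmic overhead.

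Matrix multiplication has advanced since. Building on OpenAI's bound $\omega\le9/4$~\cite{Ope26}, Uzna\'nski~\cite{Uzn26} and Amanov, van den Berg and Zuiddam~\cite{ABZ26} showed that an $N^\alpha\times N^\gamma$ matrix and an $N^\gamma\times N^\beta$ matrix can be multiplied with $N^{\alpha+\beta+o(1)}$ operations if $\gamma\le\alpha\beta/(\alpha+\beta)$. This lowers the preprocessing exponent, but the factor $N^{o(1)}$ ends up in the delay. Lee~\cite{Lee26} removed the logarithms from Coppersmith's bound on the number of bilinear multiplications, which does not bound the number of additions. We need a running time without any overhead, and prove the following tool.

\begin{theorem}\label{thm:mm}
Fix $\alpha,\beta,\gamma>0$ with $\gamma<\alpha\beta/(\alpha+\beta)$. An $N^\alpha\times N^\gamma$ matrix and an $N^\gamma\times N^\beta$ matrix with nonnegative integer entries bounded by $N^{O(1)}$ can be multiplied deterministically in time $O(N^{\alpha+\beta})$.
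\end{theorem}

\subsubsection{Discussion of Drawbacks}

\paragraph{Randomization}
The algorithm of~\cite{BFW26} is deterministic. Ours uses random hashing in one place, Lemma~\ref{lem:multiply}, and we have not been able to derandomize it at constant overhead. Without randomness we keep the exponent $9/2+\eps$, but the delay is polylogarithmic (Remark~\ref{rem:det}).

\paragraph{Preprocessing Time}
We do not prove that $9/2$ is optimal. The lower bound of~\cite{BFW26} under the $k$-Clique Hypothesis has exponent $\omega/(3-\omega)$, which is at most $3$.

\paragraph{Constants}
The hidden constants depend on $\eps$ and on the pattern, and they are enormous. Some use of fast matrix multiplication is unavoidable under the Combinatorial $k$-Clique Hypothesis~\cite{BFW26}.

\subsection{Generalization to Hypergraphs}

For arbitrary patterns, \cite{BFW26} gives preprocessing time $\tOh(m^{17.42\subw(H)})$ and polylogarithmic delay, where $\subw$ denotes submodular width. Both of our improvements carry over.

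\begin{theorem}\label{thm:hyper}
Let $H$ be a hypergraph without isolated nodes, $I\subseteq V(H)$ and $\eps>0$. There are Las Vegas algorithms that, with high probability, solve Colored/Uncolored $(H,I)$-Listing in time $O(m^{(9/2+\eps)\subw(H)}+t)$ and Colored/Uncolored $(H,I)$-Enumeration with preprocessing time $O(m^{(9/2+\eps)\subw(H)})$ and delay $O(1)$.
\end{theorem}

\section{Technical Overview}

\paragraph{From Trees to Matrix Products}
We keep the heavy--light scheme of~\cite{BFW26}. It reduces listing to $O(1)$ sparse matrix products with inner dimension $n$, at most $t^{2/3}$ rows, and at most $t^{2/3}$ non-zeros in each relevant row. After hashing the columns, the worst shape is $t^{1/3}\times n\times t^{2/3}$. Theorem~\ref{thm:mm} handles it when $n$ is polynomially below $t^{2/9}$, which explains the exponent $9/2$. We use $O(1)$ hash tables per row and recover the row by peeling, so each non-zero costs constant time.

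\paragraph{Expanding Arrays in Batches}
Consider an array on $[q]^\ell$ that is a sum of terms, each of which ignores a constant fraction of the coordinates. Writing it out one coordinate at a time costs $\Theta(\ell)$ per entry, and for us $\ell=\Theta(\log n)$. We instead treat $\Theta(\ell)$ such arrays together and encode them by an erasure code into $\ell$ arrays, the $i$-th of which ignores coordinate $i$. The new arrays are smaller in total, and the code has a linear-size circuit. Recursion then gives constant cost per entry.

\paragraph{Thin Products}
For a very small inner dimension, we write each entry of a matrix product as a single product plus errors of the kind just described. This gives linear time. To reach the full range of Theorem~\ref{thm:mm}, we rework the argument of~\cite{Ope26,Uzn26} so that each step keeps almost all outputs. The resulting border rank is $1+o(1)$ times the output size. A rigidity argument turns this into an identity whose powers again consist of very thin products and errors of the same kind.

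\paragraph{Uncolored Patterns and Enumeration}
Color coding produces $O(\log n)$ instances, and a solution may occur in all of them. We merge them into one instance in which the choice of coloring is projected away. This multiplies $n$, rather than $t$, by $O(\log n)$. Finally, the enumeration-to-listing reduction of~\cite{BFW26} preserves constant time per solution, and we check that it tolerates our randomization.

\section{Preliminaries}

Let $[k]=\{1,\dots,k\}$. Patterns have \emph{nodes} and hosts have \emph{vertices}. A \emph{colored copy} of $H$ picks a vertex $v_i$ from the part $V_i$ for each node $i$, so that every edge of $H$ is mapped to an edge of $G$. An \emph{uncolored copy} picks distinct vertices of $V=V(G)$ with the same property. In either case $(v_i)_{i\in I}$ is a solution, and each solution must be printed once.

We work on a word RAM with $\Theta(\log n)$-bit words, unit-cost arithmetic, and access to random words. \emph{With high probability} means with probability at least $1-n^{-c}$, for any constant $c$ fixed in advance. Radix sort orders $s$ tuples of $O(1)$ vertices in time $O(s+n)$; we use it to rename tuples and to remove duplicates. We write $\mm(x,y,z)$ for the time to multiply dense $x\times y$ and $y\times z$ matrices with polynomially bounded nonnegative integer entries.

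The \emph{rank} of a bilinear form in $X,Y$ is the least number of products, each of a linear form in $X$ and a linear form in $Y$, that sum to it. Let $\mt{r,d,c}$ denote the product of an $r\times d$ matrix $X$ and a $d\times c$ matrix $Y$, and let $\tup o$ be the vector of its $rc$ entries. It has \emph{border rank} at most $R$ if there are a matrix $A(\xi)$ and a vector $\pi(\xi)$ of $R$ such products, with coefficients in $\Q[\xi,\xi^{-1}]$, for which $A(\xi)\pi(\xi)$ is a polynomial in $\xi$ with constant term $\tup o$.

\section{Fast Matrix Multiplication}\label{sec:mm}

We prove Theorem~\ref{thm:mm} and then derive its output-sensitive version. Until Section~\ref{sec:sparse}, algorithms compute in a prime field $\F=\F_p$ whose elements fit in a word.

\subsection{Expanding Arrays in Batches}

We need an erasure code with a linear-size circuit. It comes from the familiar device of putting generic weights on a superconcentrator (see~\cite{Val77} for the link between the two).

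\begin{lemma}\label{lem:mds}
Let $\ell$ be sufficiently large, $b\le\ell$ and $p\ge3^\ell$. In time $O(9^\ell)$ we can compute a matrix $\Gamma\in\F^{b\times\ell}$ in which any $b$ columns are independent, together with a program that multiplies $\Gamma$ by a vector in $O(\ell)$ operations.
\end{lemma}

\begin{proof}
Gabber and Galil~\cite{GG81} construct an acyclic digraph with $O(\ell)$ edges, $\ell$ inputs and $\ell$ outputs, in which any $b$ inputs are joined to any $b$ outputs by vertex-disjoint paths. Keep $b$ outputs. Given edge weights $w$, let each non-input vertex compute the weighted sum of its predecessors. This defines a matrix $\Gamma(w)$. For each set $J$ of $b$ columns, the corresponding minor is a polynomial in $w$ of degree $O(\ell^2)$. It equals $\pm1$ at the indicator vector $w_J$ of a system of disjoint paths from $J$.

Process the sets $J$ in turn, maintaining a point $w$ at which all earlier minors are non-zero. On the line through $w$ and $w_J$, the product of the earlier minors and the new one is a non-zero polynomial of degree $O(\ell^22^\ell)<p$. We find a non-root by trial and move $w$ there. The total time is $8^\ell\poly(\ell)$.
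\end{proof}

\begin{definition}
Fix $E\in\F^{q\times q'}$. A \emph{depth-$h$ representation} of an array $F\in\F^{[q]^\ell}$ consists of arrays $F_J$ indexed by $[q']^J\times[q]^{[\ell]\setminus J}$, one for each $J\subseteq[\ell]$ with $|J|\ge h$, such that
\[
F(x)=\sum_J\ \sum_{y\in[q']^J}F_J(y,x_{[\ell]\setminus J})\prod_{i\in J}E[x_i,y_i].
\]
We call $\ell$ the \emph{order} of $F$.
\end{definition}

If $E$ is a single all-ones column, this says that $F$ is a sum of arrays each of which ignores at least $h$ coordinates.

\begin{lemma}\label{lem:batch}
Fix integers $\tau\ge2$ and $q,q'\ge1$ with $q'/q\le4^{-\tau}/\tau$. Let $\ell=\tau b$ and $p\ge3^\ell$. Given $E$ and depth-$2b$ representations of at least $b$ arrays of order $\ell$, we can write out the arrays in time $O(q^\ell)$ each.
\end{lemma}

\begin{proof}
It suffices to handle exactly $b$ arrays, with $\ell$ large. As $q\ge32$, we can afford to compute $\Gamma$ from Lemma~\ref{lem:mds}. A representation of order $\ell'\le\ell$ and depth at least $b$ has at most
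\begin{equation}\label{eq:size}
2^\ell(q'/q)^bq^{\ell'}\le2^{-\ell}q^{\ell'}
\end{equation}
entries. Spending time $\poly(\ell)$ on each of them therefore costs $O(q^{\ell'})$.

We describe one round. It receives arrays $F^1,\dots,F^b$ of order $\ell'>\ell-b$, represented with depth $h>b$. For each $J$ with $|J|\ge h$, the columns of $\Gamma$ in $J$ span $\F^b$. So we can solve, entry by entry, for arrays $U^i_J$ with
\[
F^a_J=\sum_{i\in J}\Gamma[a,i]\,U^i_J\qquad\text{for all }a\in[b].
\]
Let $U^i$ be the array represented by $(U^i_J)_{J\ni i}$. Then
\begin{equation}\label{eq:round}
F^a(x)=\sum_{i\le\ell'}\Gamma[a,i]\,U^i(x)
\qquad\text{and}\qquad
U^i(x)=\sum_{y\in[q']}E[x_i,y]\,W^{i,y}(x_{[\ell']\setminus\{i\}}),
\end{equation}
where $W^{i,y}$ has order $\ell'-1$. Fixing coordinate $i$ to $y$ in the arrays $U^i_J$ gives a depth-$(h-1)$ representation of $W^{i,y}$.

There are at most $\ell q'=b\tau q'$ arrays $W^{i,y}$. We pad them with zero arrays to $\tau q'$ batches of size $b$ and write them out recursively. Then, for each $x$, equation~\eqref{eq:round} gives all $U^i(x)$ and all $F^a(x)$ in time $O(\ell)=O(b)$. Apart from recursion, the round thus takes constant time per entry of $F^1,\dots,F^b$.

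From one level to the next, the total number of entries is multiplied by $\tau q'/q\le4^{-\tau}$, so the costs sum to $O(bq^\ell)$. We stop after $b$ levels, when at most $4^{-\ell}bq^\ell$ entries remain. There we expand each term separately, one coordinate at a time, at cost $O(\ell2^\ell)$ per entry.
\end{proof}

\subsection{Very Thin Products}

The next identity uses complementary sets of coordinates, as in the simultaneous double product construction of Cohn, Kleinberg, Szegedy and Umans~\cite{CKSU05}.

\begin{proposition}\label{prp:thin}
There is an integer $c_0\ge2$ such that, whenever $D^{c_0}\le M\le p$, an $M\times D$ matrix and a $D\times M$ matrix over $\F$ can be multiplied in time $O(M^2)$.
\end{proposition}

\begin{proof}
We may assume that $D$ is large. We apply Lemma~\ref{lem:batch} with $\tau=16$, $q=2^{36}$ and $E$ an all-ones column. For every multiple $\ell$ of $16$ there are $2^{\ell/16}$ subsets of $[\ell]$ of size $\ell/2$ such that $|S\setminus S'|\ge\ell/8$ for any two of them. Indeed, the greedy binary code of length $\ell/2$ and distance $\ell/8$ has at least that many words, and we identify a word with its graph in $[\ell/2]\times\{0,1\}$.

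Put $\ell_1=16\lceil\log_2D\rceil$, $\ell_2=576\ell_1$, $Q=q^{\ell_1}=2^{\ell_2/16}$ and $K=q^{\ell_2/2}$. Choose such sets $S_j\subseteq[\ell_1]$ for $j\in[D]$, and $R_a\subseteq[\ell_2]$ for $a\in[q]^{\ell_1}$.

We first compute $Q$ products $X_aY_a$ of shape $\mt{K,D,K}$, one for each $a$. Index the rows of $X_a$ by $[q]^{R_a}$ and the columns of $Y_a$ by $[q]^{[\ell_2]\setminus R_a}$. Then $x\in[q]^{\ell_2}$ specifies a row and a column. Write $X_{a,j}(x)$ and $Y_{a,j}(x)$ for their $j$-th entries.

For $a,u\in[q]^{\ell_1}$, let $\phi_j(a,u)\in\{0,1\}$ indicate that $a$ and $u$ agree on $S_j$, and let $\psi_j(a,u)$ indicate that they agree outside $S_j$. The product $\chi_{jj'}=\phi_j\psi_{j'}$ indicates agreement outside $S_{j'}\setminus S_j$. Define
\begin{align*}
f(u,x)&=\sum_{a,j}\phi_j(a,u)X_{a,j}(x),&
f_{jj'}(u,x)&=\sum_a\chi_{jj'}(a,u)X_{a,j}(x),\\
g(u,x)&=\sum_{a,j}\psi_j(a,u)Y_{a,j}(x),&
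g_{jj'}(u,x)&=\sum_a\chi_{jj'}(a,u)Y_{a,j'}(x).
\end{align*}
Consider the coefficient of $X_{a,j}Y_{a,j'}$ in $fg-\sum_{j\ne j'}f_{jj'}g_{jj'}$. For $j\ne j'$ it is $\chi_{jj'}-\chi_{jj'}^2=0$, and for $j=j'$ it indicates $a=u$. Hence
\begin{equation}\label{eq:thin}
\sum_jX_{u,j}(x)Y_{u,j}(x)
=fg-\sum_{j\ne j'}f_{jj'}g_{jj'}
-\sum_{a\ne a'}\sum_{j,j'}\zeta^u_{aa'jj'}X_{a,j}(x)Y_{a',j'}(x),
\end{equation}
where $\zeta^u_{aa'jj'}=\phi_j(a,u)\psi_{j'}(a',u)-[j\ne j']\,\chi_{jj'}(a,u)\chi_{jj'}(a',u)$.

Suppose that the tables of $f,g,f_{jj'},g_{jj'}$ are given. We evaluate~\eqref{eq:thin} in constant time per pair $(u,x)$. This is clear for $fg$.
\begin{itemize}
\item For fixed $x$, the term $f_{jj'}g_{jj'}$ ignores the coordinates of $u$ in $S_{j'}\setminus S_j$. We therefore obtain a depth-$\ell_1/8$ representation of the first sum on the right, as an array in $u$, in time $O(Q)+D^2Q^{7/8}\poly(\ell_1)=O(Q)$.
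\item For fixed $u$, each term of the last sum ignores the coordinates of $x$ in $R_{a'}\setminus R_a$. We obtain a depth-$\ell_2/8$ representation of that sum in time $O(q^{\ell_2})+Q^2D^2q^{7\ell_2/8}\poly(\ell_2)=O(q^{\ell_2})$.
\end{itemize}
There are $q^{\ell_2}\ge\ell_1$ arrays of the first kind and $Q\ge\ell_2$ of the second, so Lemma~\ref{lem:batch} applies to both. The total time is $O(QK^2)$.

Now cut the first input into blocks of $QK$ rows, which supply the $X_a$. Cut the second into blocks of $K$ columns, each serving as every $Y_a$. The tables $f,f_{jj'}$ depend only on a row block, and $g,g_{jj'}$ only on a column block. All tables, the set systems, and the map from $(u,x)$ to output positions can thus be computed in time $M\cdot D^{O(1)}$. If $c_0$ is large enough, this is $O(M^2)$ and $QK\le M$. The pairs of blocks then take time $O(M^2)$ in total.
\end{proof}

\subsection{From Border Rank to Systematic Identities}

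Throughout this subsection, fix $\lambda,\mu>0$ with $1/\lambda+1/\mu<1$. Call $\mt{r,d,c}$ \emph{admissible} if $d\le r\le d^\lambda$ and $d\le c\le d^\mu$. The following lemma is proved in Appendix~\ref{sec:border}.

\begin{lemma}\label{lem:border}
For every $\eta>0$ there are admissible $\mt{r,d,c}$, with $d$ arbitrarily large, whose border rank is at most $(1+\eta)rc$.
\end{lemma}

We now simplify the way the outputs are assembled from the products. The proof combines Valiant's method of cutting a circuit~\cite{Val77} with the weight argument behind the non-rigidity of Kronecker powers~\cite{AW17,Alm21}. Alman and Vassilevska Williams~\cite{AV26} exploit related sparsity to compute selected entries of thin products.

\begin{lemma}\label{lem:systematic}
For all $\eps,\rho\in(0,1)$ there are admissible $\mt{r,d,c}$, with $d$ arbitrarily large, whose output vector can be written over $\Q$ as
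\[
\tup o=\tup u+E\tup v.
\]
Here $E$ is a scalar matrix with at most $\rho rc$ columns, and the entries of $\tup u$ and $\tup v$ are bilinear forms of rank at most $d^\eps$.
\end{lemma}

\begin{proof}
Let $\theta=\eps/(30(\lambda+\mu))$. By Lemma~\ref{lem:border}, choose an admissible $\mt{r,d,c}$ of border rank at most $R$, where $R$ is even and $rc<R\le(1+\theta^2)rc$. Since $R\le2d^{\lambda+\mu}$, we can take $d$ so large that $2R^{12\theta}\le d^{\eps/2}$. We show that $\mt{r^g,d^g,c^g}$ satisfies the lemma for all large $g$.

The vector $(A(\xi)\pi(\xi))^{\otimes g}$ is a polynomial in $\xi$ of degree $O(g)$. By interpolation, $\tup o^{\otimes g}$ is a linear combination of its values at $O(g)$ non-zero rationals. The entries of $\tup o$ are linearly independent, so $A(\xi)$ has full row rank at all but finitely many points, and we avoid those. We decompose each value $A^{\otimes g}\pi^{\otimes g}$ separately.

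Add rows to $A$ to obtain a matrix in $\mathrm{SL}_R(\Q)$. By a theorem of Urschel~\cite{Urs23}, every such matrix is a product of six matrices of the form $\left(\begin{smallmatrix}I&*\\0&I\end{smallmatrix}\right)$ or $\left(\begin{smallmatrix}I&0\\ *&I\end{smallmatrix}\right)$, with blocks of size $R/2$. Apply the $g$-th Kronecker power of each factor one coordinate at a time. This gives a linear circuit with six phases and $6g+1$ layers, each layer indexed by $[R]^g$. Its inputs are the entries of $\pi^{\otimes g}$, which have rank at most one.

Let the \emph{weight} of a word be its number of letters in $[R/2]$. An edge of the circuit either keeps the word, or changes one letter and changes the weight by one. Within a phase, all changes of weight have the same sign. Call a gate \emph{bad} if its weight differs from $g/2$ by more than $\theta g$. By Hoeffding's inequality, the number of bad gates is at most
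\[
(6g+1)\cdot2e^{-2\theta^2g}R^g\le O(g)\,e^{-\theta^2g}(rc)^g.
\]

The value of a gate $z$ is a sum over paths from the inputs to $z$. Let $\hat z$ be the contribution of the paths that meet no bad gate before $z$. Such a path changes at most $2\theta g$ letters per phase, apart from its last edge. So at most $2^gR^{12\theta g+1}$ inputs contribute, and $\hat z$ has rank at most $Rd^{\eps g/2}$. Group all other paths by their first bad gate. This shows that each output $z$ equals $\hat z$ plus a linear combination of the forms $\hat y$ for bad gates $y$.

Sum over the interpolation points, and collect all forms $\hat y$ in $\tup v$. The ranks are $O(g)d^{\eps g/2}$, and $\tup v$ has $O(g^2)e^{-\theta^2g}(rc)^g$ entries. Both bounds suffice for large $g$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mm}}

\begin{proof}
Let $Z=N^{\alpha+\beta}$, and find a prime $p\in[\sqrt Z,2\sqrt Z]$ by sieving. Split the input entries into $O(1)$ digits smaller than $Z^{1/8}$. Since $N^\gamma\le Z^{1/4}$, the product of two digit matrices is determined by its value modulo $p$. It therefore suffices to multiply over $\F_p$.

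By assumption $\gamma/\alpha+\gamma/\beta<1$. Choose $\lambda,\mu$ with $1/\lambda+1/\mu<1$, and $\eps\in(0,1)$, such that
\begin{equation}\label{eq:slack}
\lambda+3c_0\eps<\alpha/\gamma\qquad\text{and}\qquad\mu+3c_0\eps<\beta/\gamma.
\end{equation}
Let $\tau=\lceil2/\eps\rceil$. Apply Lemma~\ref{lem:systematic} with $\rho=4^{-\tau}/\tau$ and $d^\eps\ge4$, and put $q=rc$. The identity has constant size, so it is valid modulo $p$ for large $N$. Each entry of $E\tup v=\tup o-\tup u$ has rank at most $2d$.

Let $\ell=\tau b$ be the least multiple of $\tau$ with $d^\ell\ge N^\gamma$, and note that $2b\le\eps\ell$. Put $D=\lceil d^{3\eps\ell}\rceil$ and $M=D^{c_0}$. By~\eqref{eq:slack}, $Mr^\ell\le N^\alpha$ and $Mc^\ell\le N^\beta$ for large $N$. In particular $p\ge Mq^{\ell/2}\ge\max\{M,3^\ell\}$. By tiling, it suffices to compute $\mt{Mr^\ell,d^\ell,Mc^\ell}$ in time $O(M^2q^\ell)$. This amounts to evaluating $\tup o^{\otimes\ell}$ on all pairs of $M$ row blocks and $M$ column blocks.

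Expand $(\tup u+E\tup v)^{\otimes\ell}$ according to the set $J$ of positions that take $E\tup v$.
\begin{itemize}
\item The terms with $|J|<2b$ sum to a vector of $q^\ell$ forms, each of rank at most $2^\ell d^{\eps\ell}(2d)^{\eps\ell}\le D$.
\item The other terms form a depth-$2b$ representation, in which $F_J$ is the Kronecker product of $\tup v$ on $J$ and $\tup u$ elsewhere. By~\eqref{eq:size} it consists of at most $q^\ell$ forms, again of rank at most $D$.
\end{itemize}
Each of these at most $2q^\ell$ forms is an inner product of $D$ linear forms in the row block with $D$ linear forms in the column block.

We first evaluate these linear forms on every block. For fixed $J$ they are given by a Kronecker product of $\ell$ constant matrices, which we apply one coordinate at a time. Since $rd,dc\le q$, all intermediate arrays have at most $q^\ell D/2^\ell$ entries. Over all $J$ and all blocks the time is $O(M\ell q^\ell D)\le O(M^2q^\ell)$.

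Next, the values of one bilinear form on all pairs of blocks make up a product of shape $\mt{M,D,M}$. Proposition~\ref{prp:thin} computes it in time $O(M^2)$. Finally, Lemma~\ref{lem:batch} expands the $M^2\ge b$ representations in time $O(q^\ell)$ each, and we add the two parts.
\end{proof}

\subsection{Output-Sensitive Products}\label{sec:sparse}

\begin{corollary}\label{cor:mm}
For every $\delta\in(0,2/9)$ there is $\eta>0$ such that $\mm(x,y,z)=O(xz+T^{1-\eta})$ whenever $x,z=O(T^{2/3})$ and $y\le T^{2/9-\delta}$.
\end{corollary}

\begin{proof}
Take $\eta=\delta/3$. By splitting into $O(1)$ products and padding, we may assume $x,z\le T^{2/3}$ and $xz\ge T^{1-\eta}$. Round $\log_Tx$ and $\log_Tz$ down to multiples $\alpha,\beta$ of $\eta$. Then $\alpha,\beta\le2/3$ and $\alpha+\beta\ge1-3\eta$. From $(2/3-\alpha)(2/3-\beta)\ge0$ we get
\[
\frac{\alpha\beta}{\alpha+\beta}\ge\frac23-\frac4{9(1-3\eta)}\ge\frac29-2\eta>\frac29-\delta.
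\]
Tile the output with $T^\alpha\times T^\beta$ blocks and apply Theorem~\ref{thm:mm}. Only finitely many pairs $(\alpha,\beta)$ occur.
\end{proof}

The next lemma replaces the sparse multiplication routine of~\cite{BFW26}. Hashing for sparse products is standard~\cite{Pag13,ABFK24}. We use the peeling process of invertible Bloom lookup tables~\cite{GM11} and the moment test for singletons~\cite{Gan07}.

\begin{lemma}\label{lem:multiply}
Fix $\delta\in(0,2/9)$. Let $T$ be a power of $8$, $\kappa=T^{2/3}$ and $n\le T^{2/9-\delta}$. There is a Las Vegas algorithm \textup{\textsc{multiply}} with the following properties.
\begin{itemize}
\item It receives sets $B_1,\dots,B_n$, each of at most $\kappa$ tuples, and at most $\kappa$ sets $A_i\subseteq[n]$.
\item With $C_i=\bigcup_{v\in A_i}B_v$, it returns $C_i$ if $|C_i|\le\kappa$, and otherwise declares $i$ heavy.
\item With high probability it runs in time $O\big(T+\sum_i\min\{|C_i|,\kappa\}\big)$.
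\end{itemize}
\end{lemma}

\begin{proof}
Rename the tuples as integers $j\in[n\kappa]$, and let $c_{ij}=|\{v\in A_i:j\in B_v\}|$. Initially every $i$ is \emph{active}. Let $r$ be a large constant. For $s=T^{1/3},2T^{1/3},4T^{1/3},\dots,2\kappa$ we do the following.

Draw $r$ uniformly random functions $[n\kappa]\to[16s]$. For each active $i$ and each bucket of each function, compute the moments $m_e=\sum_jc_{ij}j^e$ for $e=0,1,2$, where $j$ ranges over the bucket. If $x_s$ indices are active, this is a single product of an $x_s\times n$ matrix and an $n\times48rs$ matrix. Both are built in time $O(n\kappa)$.

Now consider an active $i$. A bucket meets $C_i$ exactly if $m_0>0$. If some function has more than $\kappa$ such buckets, declare $i$ heavy and deactivate it. Otherwise we peel. Since
\[
m_0m_2-m_1^2=\sum_{j<j'}c_{ij}c_{ij'}(j-j')^2,
\]
a bucket holds exactly one element if and only if $m_0>0$ and $m_0m_2=m_1^2$. That element is $j=m_1/m_0$, with $c_{ij}=m_0$. Record it, subtract it from its $r$ buckets, and repeat. Each step empties a bucket, so with a queue this takes time $O(s)$. If all buckets become empty, we know $C_i$; we report the answer and deactivate $i$.

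Indices that remain active after the last level are handled by brute force. The output is thus always correct.

For the running time, fix $i$, $s$, and a set $C\subseteq C_i$ of size $\min\{s,|C_i|\}$. If $a\le s$ elements occupy at most $a/2$ buckets, then at least $a/2$ of them fall into an already occupied bucket. For one function this has probability at most $2^a(a/16s)^{a/2}=(a/4s)^{a/2}$. The probability that it happens in all $r$ functions for some nonempty subset of $C$ is at most
\[
\sum_{a=1}^s\Big(\frac{4s}a\Big)^a\Big(\frac a{4s}\Big)^{ra/2}\le s\,(4s)^{1-r/2}.
\]
As $s\ge T^{1/3}$, with high probability it happens for no $i$ and no $s$. Assume so.

If $|C_i|\le s$, every nonempty subset of $C_i$ then has an element that is alone in some bucket, and peeling succeeds. If $|C_i|>s=2\kappa$, some function has more than $\kappa$ occupied buckets. So brute force is never used. Moreover, an index that is active at a level $s>T^{1/3}$ satisfies $\min\{|C_i|,\kappa\}\ge s/2$. Therefore
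\[
\sum_sx_ss\le\kappa T^{1/3}+4\sum_i\min\{|C_i|,\kappa\}.
\]
By Corollary~\ref{cor:mm}, level $s$ costs $O(x_ss+T^{1-\eta}+n\kappa)$. The last two terms sum to $O(T)$ over the $O(\log T)$ levels.
\end{proof}

\section{Listing Restricted Projected Trees}\label{sec:tree}

Call a colored instance \emph{restricted} if $H$ is a rooted tree in which every inner node has two children, and $I$ is its set of leaves. The algorithm in this section is that of~\cite[Section~5]{BFW26}, run with Lemma~\ref{lem:multiply} and a geometric search for $t$. We give it in full, since every step must now have constant overhead.

For a node $i$, let $I_i$ be the set of leaves in its subtree. For a tuple $\tup a$ on $I_i$, let $\In_i(\tup a)$ be the set of $v\in V_i$ such that some copy of this subtree contains $v$ and $\tup a$. Let $H^i$ be $H$ without the proper descendants of $i$. For $v\in V_i$, let $\Out_i(v)$ be the set of projections to $I\setminus I_i$ of the copies of $H^i$ that contain $v$. The solutions that extend $\tup a$ correspond exactly to the elements of
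\begin{equation}\label{eq:ext}
\bigcup_{v\in\In_i(\tup a)}\Out_i(v).
\end{equation}
Let $T\ge n^{9/2+\eps}$ be a power of $8$ and $\kappa=T^{2/3}$, so that Lemma~\ref{lem:multiply} applies. A set is \emph{light} if it has at most $\kappa$ elements, and \emph{heavy} otherwise.

\begin{lemma}\label{lem:light}
For each node $i$, a Las Vegas algorithm computes all light sets $\Out_i(v)$ and identifies the heavy ones, in time $O(T)$ with high probability.
\end{lemma}

\begin{proof}
Root $H^i$ at $i$. For a node $j$ and $v\in V_j$, let $L(v)$ be the set of projections to $I\setminus I_i$ of the copies of the subtree at $j$ that contain $v$. For $j\in I\setminus I_i$ this is $\{(v)\}$. For other nodes,
\[
L(v)=\prod_{j'\text{ child of }j}\ \bigcup_{v'\in V_{j'}\text{ adjacent to }v}L(v').
\]
We proceed bottom-up. A union with a heavy member is heavy. For each $j'$, one call to \textsc{multiply} handles the at most $n$ other unions in time $O(T+n\kappa)=O(T)$. A Cartesian product is empty if some factor is empty. Otherwise it is heavy exactly if a factor is heavy or the sizes multiply to more than $\kappa$. Writing out the light products takes time $O(n\kappa)$. At the root, $L(v)=\Out_i(v)$.
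\end{proof}

\begin{theorem}\label{thm:restricted}
For every $\eps>0$, a Las Vegas algorithm lists the solutions of a restricted instance with at most $n$ vertices, in time $O(n^{9/2+\eps}+t)$ with high probability.
\end{theorem}

\begin{proof}
Suppose first that $T\ge t$. Let $R_i$ be the set of tuples on $I_i$ that extend to more than $\kappa$ solutions. Distinct tuples have disjoint sets of extensions, so $|R_i|\le t/\kappa\le T^{1/3}$. We compute the sets $R_i$ bottom-up.

The \emph{candidates} at a leaf $i$ are the vertices of $V_i$. At a node with children $j,j'$ they are the tuples in $R_j\times R_{j'}$. In both cases there are at most $\kappa$ candidates, and they include $R_i$. We process them in three steps.
\begin{enumerate}
\item Compute $\In_i(\tup a)$ for each candidate. This is trivial at a leaf. At an inner node, one pass over the subtree finds the vertices of $V_i$ compatible with a given tuple of $R_j$ or $R_{j'}$, in time $O(n^2)$. Each candidate then needs one intersection. The total is $O(n^2T^{1/3}+n\kappa)=O(T)$.
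\item Apply Lemma~\ref{lem:light}. Put $\tup a$ into $R_i$ if $\Out_i(v)$ is heavy for some $v\in\In_i(\tup a)$.
\item For the other candidates, call \textsc{multiply} on the unions~\eqref{eq:ext}. Their sizes sum to at most $t$, so this takes time $O(T)$. Put the heavy candidates into $R_i$, and record all solutions that extend a light one.
\end{enumerate}
Consider any solution. At the root, $R_i$ is empty. So there is a lowest node $i$ at which the projection of the solution is not in $R_i$. There the projection is a candidate, and the solution is recorded. Each solution is recorded at most once per node, and radix sort removes the duplicates.

Since $t$ is unknown, we try the powers of $8$ from $n^{9/2+\eps}$ upwards. We abort a trial if some $|R_i|$ exceeds $T^{1/3}$, or if it exceeds the time bound $O(T)$ above. A trial that finishes is correct, whether or not $T\ge t$. With high probability the first trial with $T\ge t$ finishes, and the costs form a geometric series. Should $T$ exceed $n^k$, we use brute force.
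\end{proof}

\begin{remark}\label{rem:det}
The deterministic routine in~\cite[Section~4]{BFW26} performs the task of \textsc{multiply}. In our calls its running time is $\tOh(T+\max\mm(x,n,z))$, where the maximum is over $x,z=O(\kappa)$ with $xz=O(T)$. This is $\tOh(T)$ by Corollary~\ref{cor:mm}. Using it instead makes Theorems~\ref{thm:main} and~\ref{thm:hyper} deterministic, with the same exponents and polylogarithmic time per solution.
\end{remark}

\section{From Restricted Trees to General Patterns}\label{sec:reduce}

We use three known reductions, in the form stated in~\cite[Sections~7 and~9]{BFW26}.
\begin{description}
\item[Color coding~\cite{AYZ95}.] In time $O(n\log n)$ one can compute $O(\log n)$ partitions of $V$ such that the uncolored copies of $H$ are the union of the colored copies over these partitions.
\item[PANDA~\cite{KNS17}.] For every $H$ there are $O(1)$ acyclic hypergraphs $H_j$ on the same nodes with the following property. In time $\tOh(m^{\subw(H)})$ one can compute hosts $G_j$ such that the colored copies of $H$ in $G$ are the union of the colored copies of $H_j$ in $G_j$.
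\item[Acyclic hypergraphs to trees.] For every acyclic pattern there is a tree, containing its nodes, with the following property. A host with $m$ edges can be transformed in time $O(m^2)$ into a host for the tree with $O(m)$ vertices and the same colored solutions.
\end{description}
In the hypergraph case we first delete isolated vertices, so that $n=O(m)$. A \emph{dummy leaf} is a leaf whose part is a single vertex; we omit dummy leaves from solutions.

\begin{lemma}\label{lem:reduce}
Given a colored or uncolored instance, in time $O(\nu^2)$ we can compute $O(1)$ restricted instances with at most $\nu$ vertices each, such that the union of their solution sets is the original solution set. Here $\nu=\tOh(n)$ if $H$ is a tree, and $\nu=\tOh(m^{\subw(H)})$ in general. The non-dummy leaves correspond to $I$, and their parts are copies of $V$.
\end{lemma}

\begin{proof}
Apply color coding if the instance is uncolored. Apply the other two reductions if $H$ is not a tree. We obtain $O(1)$ trees, each with $O(\log n)$ hosts. Fix one such tree $H'$. We merge its hosts into one.

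Take their disjoint union, part by part. As $H'$ is connected, each copy of $H'$ lies within one host. For every $i\in I$, attach a new leaf $i^*$ to $i$, with a copy of $V$ as its part. Join each vertex in part $i$ to the vertex of $V$ from which it came. The projections to the new leaves are now exactly the union of the solution sets of the hosts.

Root the tree at a node of $H'$. While some node has more than two children, move two of them below a new child. The part of the new child is a copy of its parent's part, joined to it by the identity matching. Finally, add dummy leaves, adjacent to the whole part of their parent, until each node other than the $i^*$ and the dummy leaves has two children. These steps preserve the solutions and increase the number of vertices by a constant factor.
\end{proof}

\section{From Listing to Enumeration}\label{sec:enum}

The procedure below is the reduction of~\cite[Section~8]{BFW26}. It is stated there for deterministic algorithms, so we include the analysis for our setting.

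\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:hyper}]
Apply Lemma~\ref{lem:reduce}, where we may take $\nu\ge n$, and let $F=\nu^{9/2+\eps/2}$. Encode solutions as strings of $d=O(\log n)$ bits by concatenating their vertices. Let $t_u$ be the number of solutions with prefix $u$.

Define $\textsc{list}(u)$ as follows. Delete the leaf vertices that contradict $u$, apply Theorem~\ref{thm:restricted} to each restricted instance, and merge the results by radix sort. This always returns the solutions with prefix $u$. With high probability it takes at most $c(F+t_u)$ steps, for a constant $c$. For the empty prefix we obtain the listing bounds. There are only $n^{O(1)}$ prefixes, so with high probability all runs below obey this bound. We assume this in the analysis.

To enumerate, call the following procedure $\textsc{visit}(u)$ on the empty prefix. It appends solutions to a queue.
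\begin{itemize}
\item If $|u|=d$, append the result of $\textsc{list}(u)$.
\item Otherwise alternate between the steps of $\textsc{list}(u0)$ and $\textsc{list}(u1)$, allowing each $c(F+dF)$ steps. As soon as one finishes, append its result, discard the other run, and visit the other prefix.
\item If neither finishes, visit $u0$ and then $u1$. We say that the call \emph{branches}. In this case $t_{u0},t_{u1}>dF$.
\end{itemize}
Every solution is appended exactly once, regardless of the random choices.

A finished call with $t_u>dF$ and with $b$ branching calls in its subtree has appended at least $(b+1)dF$ solutions. This is clear for $b=0$. Otherwise apply induction to the two children of the topmost branching call.

Consider a moment at which $j$ solutions have been appended and $b$ calls have branched. At most $d+1$ calls are unfinished, so $b\le d+1+j/(dF)$. At most $(d+1)(b+1)$ calls have started. The branching calls and the current call cost $O(dF)$ each. Every other call costs $O(F)$ plus constant time for each solution that it appended itself. The elapsed time is therefore
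\[
O\big((b+1)dF+j\big)\le c'(d^2F+j)
\]
for a constant $c'$.

Hence, after $c'(d^2F+j)$ steps, either $j$ solutions have been appended or the procedure has ended. We print the $j$-th solution at that time, as in the Cheater's Lemma~\cite{CK21}. If the queue is empty while the procedure is still running, we wait, so unlucky random choices affect only the time. The delay is $O(1)$. The preprocessing time is $O(d^2F)$, which is within the claimed bounds.
\end{proof}

\subsection{Open Directions}

\paragraph{Deterministic constant delay}
A deterministic version of Lemma~\ref{lem:multiply} with the same running time would derandomize all our results. The difficulty is to choose $O(1)$ hash functions for sets that are not yet known.

\paragraph{The exponent}
The bound $9/2$ comes from a node with three branches of $t^{1/3}$ tuples each. Any split at this node leads to the shape $t^{1/3}\times n\times t^{2/3}$. Can such instances be listed in time $O(t)$ when $t$ is polynomially smaller than $n^{9/2}$?

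\appendix

\section{Nearly Minimal Border Rank}\label{sec:border}

We prove Lemma~\ref{lem:border}. The plan of splitting polynomial products and separating a shared leg is due to OpenAI~\cite{Ope26}, and its rectangular form to Uzna\'nski~\cite{Uzn26}. Those proofs use the asymptotic spectrum, which ignores subexponential losses. We construct the degenerations directly and count the outputs that they lose.

\subsection{Two Degenerations}

A \emph{tensor} is a trilinear form over $\Q$ in three groups of variables, the \emph{legs} $x,y,z$. The $z$-variables are its \emph{outputs}, and $|T|$ is their number. We write $T\unrhd U$ if linear substitutions on the legs, with coefficients in $\Q[\xi,\xi^{-1}]$, turn $T$ into a polynomial in $\xi$ with constant term $U$. This relation is transitive and compatible with direct sums and Kronecker products~\cite[Chapter~15]{BCS97}. Let $S\cdot T$ be the direct sum of $S$ copies of $T$, and let $\unit=\mt{1,1,1}$. Border rank at most $R$ means $R\cdot\unit\unrhd T$.

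For a leg $s$, the \emph{$s$-sum} of tensors is their sum with common variables on leg $s$ and disjoint variables on the other two legs. Let $D_s(M)$ be the $s$-sum of $M$ copies of $\unit$, so that $T\otimes D_s(M)$ is the $s$-sum of $M$ copies of $T$. Define $\shape\mt{r,d,c}=(\ln r,\ln d,\ln c)$. Then $D_s(M)$ is a matrix product of shape $(\ln M)e_s$, where
\[
e_y=(1,0,0),\qquad e_z=(0,1,0),\qquad e_x=(0,0,1).
\]

The first lemma is the separation lemma of~\cite{Ope26,Uzn26}, with a free parameter $M'$.

\begin{lemma}\label{lem:separate}
If $T$ is the $s$-sum of $T_0,\dots,T_{M-1}$, then $(M+M'-1)\cdot T\unrhd\bigoplus_hT_h\otimes D_s(M')$.
\end{lemma}

\begin{proof}
By symmetry let $s=x$. Multiplying polynomials with $M$ and $M'$ coefficients has rank $M+M'-1$. Hence the left side restricts to
\[
\sum_h\ \sum_{0\le i<M}\ \sum_{0\le j<M'}T_h(x_i,y_{h,j},z_{h,i+j}),
\]
where the arguments are groups of variables. Scale $x_i$ by $\xi^{i^2}$, $y_{h,j}$ by $\xi^{h^2+2hj}$, and $z_{h,l}$ by $\xi^{-2hl}$. A term receives the exponent $(i-h)^2$, so exactly the terms with $i=h$ survive.
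\end{proof}

Given positive \emph{lengths} $n_x,n_y,n_z$, put $L=n_x+n_y+n_z-1$ and
\[
P_z=\sum_{0\le i<n_x}\ \sum_{0\le j<n_y}x_iy_jz_{i+j}.
\]
Define $P_x$ and $P_y$ by permuting the roles of the legs. Thus $P_v$ does not depend on $n_v$. We have $|P_z|=n_x+n_y-1$ and $|P_x|=|P_y|=n_z$.

\begin{lemma}\label{lem:split}
Let $\{s,u,v\}=\{x,y,z\}$, and let $P_v^+$ be $P_v$ with $n_u$ increased by one.
\begin{enumerate}
\item[(i)] $L\cdot\unit$ degenerates to the $s$-sum of $P_u$ and $P_v$. If $s\ne z$, both sides have the same number of outputs.
\item[(ii)] $P_v^+\otimes D_s(L)$ degenerates to the $s$-sum of $P_u$ and $L+1$ copies of $P_v$. Both sides have the same number of outputs.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat $(s,u,v)=(x,y,z)$. The construction preserves the dimensions of legs $u,v$ in (i), and of all three legs in (ii). So the other cases follow by symmetry. View the $x$-variables as a polynomial $f$ of degree less than $n_x$.

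(i) On $\Q^L$ consider the nondegenerate pairing $(y,z)=\sum_iy_iz_i/\prod_{j\ne i}(i-j)$. Identify a polynomial with its values at $1,\dots,L$. By Lagrange interpolation, $(g,h)=0$ if $\deg(gh)\le L-2$. The tensor $\Phi(f,y,z)=(fy,z)$ is a restriction of $L\cdot\unit$.

Let $Y_0$ and $Z_0$ be the spaces of polynomials of degree less than $n_y$ and $n_z$, and choose complements $Y_1,Z_1$. Then $\Phi$ vanishes on $Y_0\times Z_0$. Scaling $Y_1$ by $\xi$ and $Z_0$ by $\xi^{-1}$ removes the block $Y_1\times Z_1$ and keeps the other two. By dimension, $Z_0$ is the annihilator of the polynomials of degree less than $n_x+n_y-1$. So $Z_1$ is dual to that space, and the block $Y_0\times Z_1$ is $P_z$. Likewise the block $Y_1\times Z_0$ is $P_y$.

(ii) Write $P_z^+$ as $z(fg)$, where $g$ is a polynomial in $X$ of degree at most $n_y$ and $z$ is a linear functional. In the $i$-th of the $L$ copies, substitute
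\[
g=(X-i)g'+\xi y_i,\qquad z(F)=z'\Big(\frac{F-F(i)}{X-i}\Big)+\xi^{-1}z_iF(i).
\]
The result is $z'(fg')+f(i)y_iz_i+O(\xi)$. After rescaling the $z_i$, we obtain the $x$-sum of $L$ copies of $P_z$ and one copy of $\Phi$. Split $\Phi$ as in (i), which does not alter the $x$-variables.
\end{proof}

\subsection{Keeping Track of Outputs}

In the rest of this appendix, $n$ is a parameter that tends to infinity.

\begin{definition}
Let $K$ be a matrix product. A tensor $T$ \emph{yields} $w\in\mathbb R^3$ with \emph{catalyst} $K$ if there are integers $S_n\le2^{O(n)}$ and degenerations
\[
S_n\cdot(T\otimes K)^{\otimes n}\unrhd U_n
\]
with two properties. First, $U_n$ is a direct sum of matrix products, all of shape $n(w+\shape K)+o(n)$, with a uniform error term. Second, $U_n$ has at least a $1-o(1)$ fraction of the number of outputs of the left side.
\end{definition}

We may replace $S_n$ by any $S$ with $nS_n\le S\le2^{O(n)}$, by forming groups of $S_n$ copies and dropping the remainder. Two rules follow directly from the definition.
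\begin{enumerate}
\item[(Y1)] A matrix product yields its shape with catalyst $\unit$. Under Kronecker products, yields add and catalysts multiply. Since $\unit$ yields $0$ with every catalyst, finitely many yields can be given a common catalyst.
\item[(Y2)] Suppose that $S\cdot(T\otimes K')\unrhd T'$ with equally many outputs on both sides, where $K'$ is a matrix product. If $T'$ yields $w$ with catalyst $K$, then $T$ yields $w-\shape K'$ with catalyst $K\otimes K'$.
\end{enumerate}
Let $\mathrm H$ denote entropy with natural logarithms.

\begin{lemma}\label{lem:mix}
Let $T$ be the $s$-sum of two or more tensors $T_i$, where $T_i$ yields $w_i$ with catalyst $K$. Put $\pi_i=|T_i|/\sum_j|T_j|$. Then $T$ yields $\sum_i\pi_iw_i+\mathrm H(\pi)e_s$ with catalyst $K$.
\end{lemma}

\begin{proof}
Replacing each $T_i$ by $T_i\otimes K$, we may assume $K=\unit$. The power $T^{\otimes n}$ is the $s$-sum of the blocks $T_{i_1}\otimes\dots\otimes T_{i_n}$. Keep the blocks in which each $i$ occurs $\pi_in\pm n^{2/3}$ times. Their number is $M=e^{n\mathrm H(\pi)+o(n)}$, and their total probability under $\pi^{\otimes n}$ is $1-o(1)$. Apply Lemma~\ref{lem:separate} to them, choosing $M'$ as follows.
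\begin{itemize}
\item If $s\ne z$, take $M'=nM$. Of $(M+M'-1)|T|^n$ outputs, $(1-o(1))M'|T|^n$ remain.
\item If $s=z$, take $M'=\lceil M/n\rceil$. Of $(M+M'-1)|T|^n$ outputs, $M|T|^n$ remain.
\end{itemize}
In both cases we lose an $o(1)$ fraction, and $\ln M'=n\mathrm H(\pi)+o(n)$.

The blocks are now independent, and each is isomorphic to some $\bigotimes_iT_i^{\otimes n_i}$ with $n_i=\pi_in+o(n)$. Take a common, sufficiently large number $2^{O(n)}$ of copies and apply the degenerations for the $T_i$. We lose another $o(1)$ fraction. Including the factor $D_s(M')$, every summand has the required shape.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:border}}

\begin{proof}
Let $\mathcal C$ be the open cone of vectors with $0<w_2<w_1<\lambda w_2$ and $w_2<w_3<\mu w_2$. Since $1/\lambda+1/\mu<1$, there are positive integers $a_x,a_y$ and $a_z=a_x+a_y$ with $a_z/a_y<\lambda$ and $a_z/a_x<\mu$. Then
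\[
w^*=(a_xa_z,\ a_xa_y,\ a_ya_z)\in\mathcal C.
\]

\paragraph{Step 1: The unit tensor yields a vector in $\mathcal C$.}
Start with $n_x=n_y=n_z=1$. In each \emph{round}, increase each length $n_u$ by $a_u$, in unit steps. We maintain vectors $w_x,w_y,w_z$ such that $P_v$ yields $w_v$ with some catalyst. Initially $P_v=\unit$ and $w_v=0$.

Consider a unit step in $n_u$ during round $h$. Here $L=2a_zh+O(1)$, and each of the three tensors has $L/2+O(1)$ outputs. The vector $w_u$ stays valid. For $v\ne u$, let $s$ be the third leg, and apply Lemma~\ref{lem:split}(ii), Lemma~\ref{lem:mix} and (Y2).

Each of the $L+2$ probabilities in Lemma~\ref{lem:mix} equals $(1+O(1/L))/(L+2)$. Bounding the relative entropy to the uniform distribution by the $\chi^2$-divergence gives $\mathrm H(\pi)=\ln(L+2)-O(L^{-2})$. Rule (Y2) subtracts $(\ln L)e_s$. The update is therefore
\[
w_v\ \leftarrow\ (1-\sigma)w_v+\sigma w_u+\big(2/L+O(L^{-2})\big)e_s,
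\qquad\text{where }\sigma=1/L+O(L^{-2}).
\]
This is a convex combination plus $O(1/h)$. So all three vectors have norm $O(\log 2h)$, and they move by $O(h^{-1}\log 2h)$ within round $h$.

Let $W=a_xw_x+a_yw_y+a_zw_z$. In terms of the vectors at the start of round $h$, that round increases $W$ by
\[
\frac1{2a_zh}\sum_{u\ne v}a_ua_v\,(w_u-w_v+2e_s)+O\Big(\frac{\log 2h}{h^2}\Big)
=\frac{2w^*}{a_zh}+O\Big(\frac{\log 2h}{h^2}\Big).
\]
The sum is over ordered pairs, so the differences $w_u-w_v$ cancel. After $h$ rounds we thus have $W=(2\ln h/a_z)w^*+O(1)$.

At the end of a round, $n_z=n_x+n_y-1$, so the three tensors have equally many outputs. By Lemma~\ref{lem:split}(i), Lemma~\ref{lem:mix} and (Y2), the tensor $\unit$ yields both
\[
\tfrac12(w_z+w_y)+(\ln2)e_x\qquad\text{and}\qquad\tfrac12(w_z+w_x)+(\ln2)e_y.
\]
Adding $a_y$ times the first vector and $a_x$ times the second gives $W/2+O(1)$. For a large fixed $h$ this is a vector $w\in\mathcal C$, and by (Y1) $\unit$ yields it with some catalyst $K$.

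\paragraph{Step 2: Removing the catalyst.}
With lengths $(2,1,1)$, Lemma~\ref{lem:split}(i) degenerates $3\cdot\unit$ to the $x$-sum of $\mt{2,1,1}$ and $\mt{1,2,1}$. By Lemma~\ref{lem:mix}, $\unit$ yields a strictly positive vector with catalyst $\unit$. Taking a multiple, it yields a vector $w'$ that exceeds $\shape K$ in every coordinate.

Each summand in the degenerations for $w'$ restricts to $K^{\otimes n}\otimes K''$, where $K''$ is a matrix product of shape $n(w'-\shape K)+o(n)$. The dimensions of $K''$ tend to infinity, so rounding them down loses an $o(1)$ fraction of the outputs. Now take copies and apply the degenerations for $w$ to the factor $K^{\otimes n}$. This shows that $\unit$ yields $w'+w$ with catalyst $\unit$. As $w$ is positive, we can repeat the argument. For a large fixed $j$ we obtain the vector $\bar w=w'+jw\in\mathcal C$, with catalyst $\unit$.

\paragraph{Step 3: Removing the direct sum.}
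Let $U_n$ witness that $\unit$ yields $\bar w$. Let $d$ be the least inner dimension of its summands, and let $r$ and $c$ be $n$ times their largest numbers of rows and columns. For a summand $\mt{r',d',c'}$, a group of $\lceil r/r'\rceil\lceil c/c'\rceil\le rc$ copies restricts to $\mt{r,d,c}$ and has $(1+O(1/n))rc$ outputs. Take $nrc$ copies of $U_n$ and form such groups. At most a $1/n$ fraction is left over. Hence
\[
R\cdot\unit\unrhd S\cdot\mt{r,d,c},\qquad R\le(1+o(1))Src,\qquad S\le2^{O(n)}.
\]

We finish with Sch\"onhage's recursion~\cite{Sch81}. Let $\Lambda=\lceil R/S\rceil\le(1+o(1))rc$. By induction on $j$,
\[
(\Lambda^jS)\cdot\unit\ \unrhd\ S\cdot\mt{r,d,c}^{\otimes j}\ \unrhd\ \mt{Sr^j,d^j,c^j}.
\]
The shape of the last product, divided by $jn$, is $\bar w+O(1/j)+o(1)$. Fix $j$ so large that this lies in $\mathcal C$ for all large $n$. The product is then admissible, and its border rank is at most $(1+o(1))^j$ times its number of outputs. Letting $n\to\infty$ proves the lemma.
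\end{proof}

\end{document}
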